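\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Sharp Cone Restriction Estimates for Half-Scale Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal power of $R$ in the weighted $L^2$ extension estimate for the cone in $\R^{n+1}$ when the weight is $m$-dimensional up to scale $R^{1/2}$, for all $n\ge2$ and $0\le m\le n$. We also find the optimal $L^2\to L^p$ exponent for every $p\ge2$ when $m\ge n-2/(n-1)$, which settles the problem in $\R^3$, and when $m\le(n-3)/4$. The consequences include the optimal large-value estimate on $R^{1/2}$-cubes, new sharp decay rates for conical averages, and the bound $N^{4/3+\eps}$ for tangencies among $N$ well-spaced circles.
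\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, and consider the extension operator of the truncated cone,
\[
 Ef(x,t)=\int_{1\le|\xi|\le2}e^{i(x\cdot\xi+t|\xi|)}f(\xi)\,d\xi,
 \qquad (x,t)\in\R^n\times\R.
\]
A weight $0\le H\le1$ satisfies the half-scale condition of dimension $m$ if
\begin{equation}\label{eq:weight}
 \int_{B(z,r)}H\le C_Hr^m,\qquad z\in\R^{n+1},\quad 1\le r\le R^{1/2}.
\end{equation}
Let $\beta(n,m,p)$ be the infimum of the exponents $\beta$ for which
\[
 \|Ef\|_{L^p(B_R,H)}\lesssim C_H^{1/p}R^{\beta}\|f\|_2
\]
holds for all $R\ge1$, all balls $B_R$ of radius $R$, all such $H$, and all $f$.

Du--Li--Wang--Zhang \cite{DLWZ} studied this condition for the paraboloid. For the cone, Wang \cite{W} proved upper and lower bounds when $m\le n-1$. They agree in some ranges of larger $p$, but never at $p=2$, where the upper bound is $(m+1)/(2(n+1))$. When the ball condition is assumed at all scales up to $R$, the best $L^2$ bounds for $n\ge4$ and $(n+1)/2<m<n$ are due to Du--Harris--Li \cite{DHL}. We improve on both papers.

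Refined decoupling gives the exponent $(m+1)/(2(n+1))$ if every lightplank carries the largest mass that \eqref{eq:weight} permits, which is $R^{1/2}$ times the bound for an average plank. We show that planks can gain mass only at angular scales where the directions through a typical point fail to branch, and that the missing directions pay for the gain.

The proof uses the high--low method \cite{GSW}, a pruning procedure in the spirit of \cite{GMW}, and a variant of refined decoupling \cite{GIOW} in the weighted form of \cite{CIW}. It is organized by Lipschitz branching functions, as in \cite{KS}. Zhao--Zhao \cite{ZZ} recently used two-parameter branching functions and a related telescoping argument for the paraboloid in $\R^3$. For $p>2$ and small $m$, we adapt Huang's bootstrap for rational points near hypersurfaces \cite{Huang} to arbitrary measures and combine it with Guth's visibility theorem \cite{Guth,CV}.

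\subsection{The main estimates}
The lightplank and lattice exponents of \cite[Section 7]{W} are
\[
 P(p)=\frac{m+1}{2p}-\frac{n-1}4,\qquad
 L(p)=\frac m{2(n+1)}-\frac{n+1+m}2\Bigl(\frac12-\frac1p\Bigr).
\]
At $p=2$ they coincide when $m$ equals $m_*=n-2/(n-1)$. For $0<m<(n-3)/2$, put
\begin{equation}\label{eq:Cstar}
\begin{gathered}
 b=\frac{n+1}{n-1}\cdot\frac{n-1-2m}{n-3-2m},\qquad
 \vartheta=\min\Bigl\{1,\frac{n+1-2m}{2m}\Bigr\},\\
 C_*=2(n+1)+b+\frac1\vartheta\Bigl(\frac{n+1}2+b\Bigr).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0\le m\le n$, and $2\le p<\infty$. Then
\begin{equation}\label{eq:sharp}
 \beta(n,m,p)=\max\{0,P(p),L(p)\}
\end{equation}
under any one of the following hypotheses:

\textup{(i)} $p=2$;

\textup{(ii)} $m\ge m_*$ or $m=0$;

\textup{(iii)} $0<m\le(n-3)/4$;

\textup{(iv)} $0<m<(n-3)/2$ and $1-2/p\le1/C_*$.

\noindent In particular,
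\[
 \beta_2:=\beta(n,m,2)=\max\Bigl\{\frac m{2(n+1)},\frac{m+2-n}4\Bigr\}.
\]
For all values of the parameters,
\begin{equation}\label{eq:general}
 \beta(n,m,p)\le\max\Bigl\{0,\ \frac{2\beta_2}p-\frac{n-1}2\Bigl(\frac12-\frac1p\Bigr)\Bigr\}.
\end{equation}
\end{theorem}

Since $m_*=0$ when $n=2$, the theorem determines every exponent in $\R^3$. It also covers all $p\ge2$ when $(n,m)=(3,2)$, where \cite{W} requires $p\ge21/8$. For $n\ge3$, intermediate $m$, and $p>2$, some exponents remain undetermined; see Section~\ref{sec:gaps}.

\subsection{Consequences}
The next estimate appears in \cite[Corollary 1.2]{W} with the power $2(n+1)^2/((n+1)^2-2)$ in place of $2$.

\begin{corollary}[Large values]\label{cor:large}
Let $n\ge2$, and let $U$ run over the lattice $R^{1/2}$-cubes meeting $B_R$. Then
\[
 \sum_U\sup_U|Ef|^2\lesssim_\eps R^\eps\|f\|_2^2.
\]
The corresponding $\ell^p$ estimate fails for every $p<2$.
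\end{corollary}

Let $\mathfrak d_n(m)$ be the supremum of the exponents $d$ such that
\[
 \int_{1\le|\xi|\le2}|\widehat\mu(R\xi,R|\xi|)|^2\,d\xi\lesssim R^{-d}\|\mu\|
\]
for all measures on the unit ball of $\R^{n+1}$ with $\mu(B(z,r))\le r^m$ for all $r>0$. Let $\mathcal D_n(s)$ be the supremum of the Hausdorff dimensions of divergence sets for the wave equation with data in $H^s\times H^{s-1}(\R^n)$, as in \cite{DHL}.

\begin{corollary}[Conical averages and divergence sets]\label{cor:decay}
Let $n\ge4$ and $0<m\le n$. Then
\[
 \mathfrak d_n(m)\ge\min\Bigl\{\frac{nm}{n+1},\frac{n-2+m}2\Bigr\},
\]
with equality for $m\ge m_*$. Moreover, $\mathcal D_n(s)=n+2-4s$ for $\frac12<s\le\frac n{2(n-1)}$.
\end{corollary}

These equalities confirm conjectures from \cite{CHL,HKL} in the stated ranges. In \cite{DHL} they are proved for $n=4$ with $m\ge19/5$ and $s\le11/20$. Elsewhere in the range $(n+1)/2<m<n$, our decay bound is strictly larger than the one in \cite[Corollary 2.3]{DHL}.

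\begin{corollary}[Circle tangencies]\label{cor:circles}
Suppose that the center--radius pairs $(x,t)\in[0,1]^2\times[1,2]$ of $N$ circles are $\delta^{1/2}$-separated. Then $O_\eps(\delta^{-1/2-\eps}N)$ pairs of the circles satisfy $\bigl||x-x'|-|t-t'|\bigr|\le\delta$. In particular, $N$ circles with separation $\gtrsim N^{-1/3}$ form $O_\eps(N^{4/3+\eps})$ internally tangent pairs.
\end{corollary}

Maldague--Ortiz \cite{MO} had lowered the exponent $3/2$ to $25/18$ for well-spaced circles. Lattice examples show that $4/3$ is optimal \cite[Section 5]{Schlag}.

\subsection{Organization}
Section~\ref{sec:prelim} contains the tools. In Section~\ref{sec:discrete} we derive the upper bounds in (i), (ii), and \eqref{eq:general} from a discrete proposition, which is proved in Section~\ref{sec:incidence}. Section~\ref{sec:small} treats (iii) and (iv). The lower bounds and the corollaries are in Section~\ref{sec:examples}.

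\subsection{Conventions}
Throughout,
\[
 S=R^{1/2},\qquad\gamma=n+1-m,\qquad\sigma=\frac{n-1}{n+1},\qquad\alpha=\sigma\gamma.
\]
Thus $m\le m_*$ exactly when $\alpha\ge1$. Let $\cW_m(S)$ be the class of measures with $\nu(B(z,r))\le r^m$ for all $z$ and $1\le r\le S$. All upper bounds are proved for this class, which contains $C_H^{-1}H\,dz$. We allow fixed enlargements of the annulus $1\le|\xi|\le2$; by dilation, they affect only constants.

The notation $A\lessapprox B$ means $A\lesssim_\eps R^\eps B$ for every $\eps>0$, and $\approx$ means that this holds in both directions. It suffices to verify such a bound, with a loss $S^{o(1)}$, along a subsequence of any sequence of data with $S\to\infty$. We work in this way in Sections~\ref{sec:cells}--\ref{sec:uniform}, \ref{sec:dprop}, and~\ref{sec:incidence}. There we choose integers $J\to\infty$ so slowly that each constant depending only on $J$ that occurs below is at most $\log S$. Increasing $S$ by a factor at most $2^J$, we assume that $S=K^J$ with $K$ an integer. Then $K$ exceeds every fixed power of $\log S$, while $K^{O(\sqrt J)}\approx1$ and $(\log S)^{O(J^3)}\approx1$.

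\section{Preliminaries}\label{sec:prelim}
\subsection{Null coordinates and decoupling}
After splitting $f$ into $O(1)$ pieces and changing variables linearly, as in \cite[Section 2.5]{W}, we may write
\[
 Ef(z)=\int_1^2\!\int_{[0,1)^{n-1}}e^{i\rho z(\omega)}f(\omega,\rho)\,d\omega\,d\rho,
 \qquad z(\omega)=z_0+z_1\cdot\omega+\tfrac12z_2|\omega|^2,
\]
where $z=(z_0,z_1,z_2)\in\R\times\R^{n-1}\times\R$. A \emph{cap} is a cube $\tau\subset[0,1)^{n-1}$, with center $\omega_\tau$. If its side is $\delta$, then for every $\omega\in\tau$,
\begin{equation}\label{eq:norm}
 \|z\|_\tau:=\sup_\tau|z(\cdot)|\sim|z(\omega)|+\delta|\nabla z(\omega)|+\delta^2|z_2|.
\end{equation}
A \emph{$\tau$-ball} of radius $w$, meaning a ball in this norm, is a lightplank of volume $V_{\tau,w}\sim(w/\delta)^{n+1}$. If $\tau'\subset\tau$ has side $\delta/D$, then \eqref{eq:norm} gives
\begin{gather}
 \|z\|_{\tau'}\le\|z\|_\tau\lesssim D^2\|z\|_{\tau'},\label{eq:compare}\\
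 \text{a $\tau'$-ball of radius $w/D$ is covered by $O(D)$ $\tau$-balls of radius $w$.}\label{eq:cover}
\end{gather}
With a large fixed $C$, define the frequency region
\[
 \tau^\sharp=\{\xi:\xi_0\ge C^{-1},\ |\xi\cdot z|\le C\|z\|_\tau\text{ for all }z\},
\]
where $\xi_0$ is dual to $z_0$. It increases with $\tau$ and lies within $O(\delta^2)$ of an $O(\delta)$-sector of the cone.

\begin{theorem}[Bourgain--Demeter; {\cite[Theorem 1.2]{BD}}]\label{thm:BD}
Let $q=2/\sigma$. Divide $\tau$ into $K^{n-1}$ equal caps $\tau'$, and suppose that $\supp\widehat{F_{\tau'}}\subset w^{-1}\tau'^\sharp$. If $w'\ge K^2w$ and $W(z)=(1+\|z-\bar z\|_\tau/w')^{-N}$, then
\[
 \Bigl\|\sum_{\tau'}F_{\tau'}\Bigr\|_{L^q(W)}^2\lesssim_{\eps,N}K^\eps\sum_{\tau'}\|F_{\tau'}\|_{L^q(W)}^2.
\]
\end{theorem}
This form follows from the global one by Lorentz rescaling and multiplication by a band-limited function comparable to $W^{1/q}$.

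\subsection{Nested cells}\label{sec:cells}
Let $\cC_j$, $0\le j\le J$, be the grid of caps of side $K^{-j}$. For $\tau\in\cC_j$ of side $\delta$ and $w\in\{1,K,\dots,K^{J+3}\}$, let $\pi_{\tau,w}$ round the coordinates $(z(\omega_\tau),\delta\nabla z(\omega_\tau),\delta^2z_2)$ down to $w\Z^{n+1}$. Put
\[
 \Pi_{\tau,w}=\pi_{\tau_j,w}\circ\dots\circ\pi_{\tau_0,w},
\]
where $\tau_i\in\cC_i$ contains $\tau$. By \eqref{eq:compare}, $\|\Pi_{\tau,w}z-z\|_\tau\lesssim_Jw$. The \emph{$(\tau,w)$-cells} are the fibers of the map $(\Pi_{\tau,w'})_{w'\ge w}$. They have three properties:
\begin{itemize}
\item each has $\tau$-diameter $O_J(w)$;
\item a $\tau$-ball of radius $w$ meets $O_J(1)$ of them;
\item each lies in a single $(\tau',w')$-cell whenever $\tau'\subset\tau$ and $w'\ge w$.
\end{itemize}

\subsection{Decoupling with deleted cells}
For a finite set $Y$, let $d_{\tau,w}(Y)$ be the largest number of points of $Y$ in a $\tau$-ball of radius $w$, divided by $V_{\tau,w}$. The next lemma is a weighted refined decoupling inequality in which cells may be discarded at every angular scale.

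\begin{lemma}\label{lem:dec}
Let $\tau_0\in\cC_i$, $i\le j\le J$, and $K^2w\le w'\le K^3w$. For each grid cap $\tau\subset\tau_0$, declare some of the $(\tau,w')$-cells to be kept. Given a finite set $Y$, let $Y_\tau$ consist of the points of $Y$ that lie in a kept cell for every grid cap between $\tau$ and $\tau_0$, inclusive. If $\supp\widehat{F_\theta}\subset w^{-1}\theta^\sharp$ for the caps $\theta\in\cC_j$ in $\tau_0$, then
\[
 \sum_{z\in Y}\Bigl|\sum_{\theta:\,z\in Y_\theta}F_\theta(z)\Bigr|^2
 \lessapprox d_{\tau_0,w}(Y)^\sigma\max_\theta d_{\theta,w}(Y_\theta)^{1-\sigma}\sum_\theta\|F_\theta\|_2^2.
\]
\end{lemma}
\begin{proof}
Let $U$ be a $(\tau,w')$-cell with $\tau\in\cC_l$ and $i\le l\le j$. Let $F_U$ be the sum of $F_\theta$ over those $\theta\subset\tau$ such that $U$ lies in a kept cell for every cap between $\theta$ and $\tau$. Fix $z_U\in U$, and put
\begin{gather*}
 W_U(z)=(1+\|z-z_U\|_\tau/w')^{-3(n+2)(J+1-l)},\\
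 \cM_l=\sum_{\tau\in\cC_l,\,\tau\subset\tau_0}\sum_U\#(Y_\tau\cap U)^{1-\sigma}\|F_U\|_{L^q(W_U)}^2.
\end{gather*}
For $l=i$, the inner sum in the statement equals $F_U(z)$ on $Y\cap U$. Bernstein's inequality gives $\sup_U|F_U|^2\lesssim_JV_{\tau_0,w}^{-\sigma}\|F_U\|^2_{L^q(W_U)}$. The left-hand side is therefore $\lessapprox d_{\tau_0,w}(Y)^\sigma\cM_i$.

If $l<j$ and $U$ is kept, then $F_U=\sum_{\tau'}F_{U'}$, where $\tau'\in\cC_{l+1}$ runs over the caps in $\tau$ and $U'\supset U$ is a $(\tau',w')$-cell. Apply Theorem~\ref{thm:BD} with $\eps=1/J$. For a fixed kept $U'$, the cell properties and \eqref{eq:compare} give
\[
 \sum_{U\subset U'}\#(Y_\tau\cap U)=\#(Y_{\tau'}\cap U'),\qquad\sum_{U\subset U'}W_U\lesssim_JW_{U'}.
\]
Since $2/q=\sigma$, H\"older's inequality in $U$ yields $\cM_l\lesssim_JK^{1/J}\cM_{l+1}$. Hence $\cM_i\lessapprox\cM_j$.

At level $j$, Bernstein's inequality gives $\|F_\theta\|_{L^q(W_U)}^2\lesssim_JV_{\theta,w}^{\sigma-1}\int|F_\theta|^2W_U^\sigma$. Summing with $\sum_UW_U^\sigma\lesssim_J1$ finishes the proof.
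\end{proof}

\subsection{Uniform subsets}\label{sec:uniform}
\begin{lemma}\label{lem:uniform}
Suppose that $\#\Omega\le S^{O(1)}$ and that $k=O(J^3)$ partitions of $\Omega$ are given. There is $\Omega'\subset\Omega$ with $\#\Omega'\approx\#\Omega$ such that, for each partition, all nonempty classes of $\Omega'$ have the same size up to a factor $S^{o(1)}$.
\end{lemma}
\begin{proof}
Let $\ell=(C\log S)^k$. Pigeonholing gives numbers $n_1,\dots,n_k$ and a subset of size at least $\#\Omega/\ell$ whose elements lie, for each $i$, in classes of the $i$th partition of size in $[n_i,2n_i)$. This subset meets at most $\#\Omega/n_i$ such classes. Repeatedly delete any class of the $i$th partition with fewer than $n_i/(2k\ell)$ remaining elements. At most $\#\Omega/(2\ell)$ elements are deleted in total.
\end{proof}

\subsection{Visibility}
\begin{theorem}[Guth; \cite{Guth,CV}]\label{thm:vis}
Given at most $N$ lattice $r$-cubes $B\subset\R^{n+1}$ and $V>0$, there are norms $\|\cdot\|_B$ on $\R^{n+1}$, with unit balls of volume at most $V$, such that every line $\ell$ with unit direction $e$ satisfies
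\[
 \sum_{B:\,\dist(B,\ell)\le r}\|e\|_B\lesssim(N/V)^{1/(n+1)}.
\]
\end{theorem}
To obtain this form, scale to $r=1$ and apply \cite[Theorem 3]{CV} to the function equal to $N$ on the given cubes. The resulting convex bodies have volume $\lesssim N^{-(n+1)}$. By the cylinder estimate \cite[Lemma 4]{CV}, their norms sum to $O(N^{1+1/(n+1)})$ along $\ell$. Now multiply the norms by $CN^{-1}V^{-1/(n+1)}$.

\section{The discrete proposition and the reduction to weights}\label{sec:discrete}
\subsection{The discrete proposition}\label{sec:dprop}
\begin{proposition}\label{prop:discrete}
Let $0\le m\le m_*$, and let $X\subset\R^{n+1}$ satisfy $\#X\le S^{O(1)}$ and
\[
 \#(X\cap B(z,r))\le\Gamma r^m,\qquad z\in\R^{n+1},\quad1\le r\le S.
\]
If $\supp\widehat{F_\theta}\subset\theta^\sharp$ for $\theta\in\cC_J$, then
\[
 \sum_{z\in X}\Bigl|\sum_\theta F_\theta(z)\Bigr|^2\lessapprox\Gamma S^{-(1-\sigma)\gamma}\sum_\theta\|F_\theta\|_2^2.
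\]
\end{proposition}

\subsection{Reduction to a dyadic weight class}
Let $m\le m_*$, let $\nu\in\cW_m(S)$ be supported in $B(0,R)$, and pass to null coordinates. For $z\in\Z^{n+1}$, put $a_z=\nu(z+[0,1)^{n+1})$. Since $Ef$ has bounded Fourier support,
\[
 \int|Ef|^2d\nu\lesssim\sup_u\sum_za_z|Ef(z+u)|^2,
\]
and the translation by $u$ amounts to a modulation of $f$. The points with $a_z\le R^{-n-1}$ contribute $O(\|f\|_2^2)$. The others form $O(\log R)$ sets $X=\{z:a_z\sim a\}$, each with $\Gamma\lessapprox1/a$.

Take $F_\theta=\chi(\cdot/R)E(f\mathbf1_\theta)$, where $\chi$ is a Schwartz function with $|\chi|\ge1$ on a large fixed ball and with small Fourier support. Then $\supp\widehat{F_\theta}\subset\theta^\sharp$, and $\sum\|F_\theta\|_2^2\lesssim R\|f\|_2^2$ by Plancherel's theorem. Proposition~\ref{prop:discrete} gives
\[
 \int|Ef|^2d\nu\lessapprox RS^{-(1-\sigma)\gamma}\|f\|_2^2=R^{m/(n+1)}\|f\|_2^2.
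\]
If $m>m_*$, we apply this to $S^{m_*-m}\nu\in\cW_{m_*}(S)$ and obtain the factor $R^{(m+2-n)/2}$. This is the upper bound in (i).

\subsection{Interpolation}\label{sec:ST}
We use the Stein--Tomas argument in the original coordinates $z=(x,t)$. For a smooth function $a$ supported in a fixed annulus, the kernel $\cK(z)=\int e^{i(x\cdot\xi+t|\xi|)}a(\xi)\,d\xi$ satisfies the standard bound
\begin{equation}\label{eq:kernel}
 |\cK(z)|\lesssim_N(1+|z|)^{-(n-1)/2}\bigl(1+\bigl||x|-|t|\bigr|\bigr)^{-N}.
\end{equation}
Take $a\ge0$ equal to one on $1\le|\xi|\le2$. By duality, the squared norm of $E:L^2\to L^p(\nu)$ is at most the norm of the operator with kernel $\cK(z-z')$ from $L^{p'}(\nu)$ to $L^p(\nu)$.

Split $\cK$ smoothly into a piece on $|z|\lesssim1$ and dyadic pieces $\chi_r\cK$ on $|z|\sim r\lesssim R$. The piece $\chi_r\cK$ has $L^1\to L^\infty$ norm $O(r^{-(n-1)/2})$. It connects only points at distance $O(r)$, and $\|\widehat{\chi_r}\|_1\lesssim1$. Hence (i), applied on balls of radius $O(r)$, bounds its $L^2(\nu)$ norm by $R^\eps r^{2\beta_2}$. The Riesz--Thorin theorem and summation in $r$ prove \eqref{eq:general}.

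The right-hand side of \eqref{eq:general} equals $\max\{0,P(p)\}$ if $m\ge m_*$ and vanishes if $m=0$. This gives the upper bound in (ii).

\section{The incidence estimate}\label{sec:incidence}
Let $X$ be as in Proposition~\ref{prop:discrete}. We may assume that $1\le\Gamma\le\#X$ and, after passing to a subsequence, that $\Gamma\approx S^g$.

\subsection{Branching functions}
For $\Omega\subset X\times\cC_J$ and a grid cap $\tau$, put
\[
 X_\tau=\{z:(z,\theta)\in\Omega\text{ for some }\theta\subset\tau\}.
\]
If $\tau'\subset\tau$ and the ratio of their sides is $D$, a \emph{$(\tau,\tau',w)$-slab} is the part of a $(\tau,w)$-cell on which $\lfloor Dz(\omega_{\tau'})/w\rfloor$ takes a given value. Write $\theta_j\in\cC_j$ for the cap containing $\theta$. We call $\Omega$ \emph{uniform} if the conclusion of Lemma~\ref{lem:uniform} on class sizes holds for the partitions of the pairs $(z,\theta)$ according to:
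\begin{enumerate}
\item[(a)] $\theta_j$ and $z$;
\item[(b)] $\theta_j$ and the $(\theta_j,w)$-cell of $z$;
\item[(c)] $\theta_{j'}$ and the $(\theta_j,\theta_{j'},w)$-slab of $z$, where $j<j'$.
\end{enumerate}

Suppose that $\Omega$ is uniform. Changing $j$ by $k$, or $w$ by a factor $K^k$, changes the number of classes in (a) and (b) by a factor at most $K^{O(k)}S^{o(1)}$, by \eqref{eq:compare}. We take ratios of class sizes and apply the Arzel\`a--Ascoli theorem. Along a subsequence, this gives a nondecreasing Lipschitz function $\psi$ on $[0,1]$ with $\psi(0)=0$, and a Lipschitz function $h$ on $\{0\le t\le y\le1\}$, with the following meaning. Uniformly for grid caps $\tau$ of side $S^{-t}$:
\begin{itemize}
\item each $z\in X_\tau$ belongs to $X_{\tau'}$ for $\approx S^{\psi(t')-\psi(t)}$ caps $\tau'\subset\tau$ of side $S^{-t'}$;
\item each $(\tau,S^{y-t})$-cell meeting $X_\tau$ contains $\approx S^{h(t,y)}$ points of $X_\tau$.
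\end{itemize}
Real exponents are tacitly rounded to multiples of $1/J$. Define
\[
 \eta(t)=\max\{h(t',y)-my:\ 0\le t'\le t,\ t'\le y\le1\}.
\]
The ball condition gives $\eta(0)\le g$.

\begin{proposition}\label{prop:incidence}
If $\alpha\ge1$ and $\Omega$ is uniform, then
\[
 \eta(1)\le g+\max_{0\le t\le1}(\alpha t-\psi(t)).
\]
\end{proposition}

\subsection{Broad angular scales}
By \eqref{eq:cover}, $\partial_th\le1$ almost everywhere. Any amount of branching improves this bound to zero.

\begin{lemma}\label{lem:broad}
For almost every $(t,y)$ with $\psi'(t)>0$, we have $\partial_th(t,y)\le0$.
\end{lemma}
\begin{proof}
Fix $t$ with $\psi'(t)>0$ and a small $e>0$. Put $\delta=S^{-t}$, $D=S^e$, and $\mu=S^{\psi(t+e)-\psi(t)}$. For caps $\tau\supset\tau'$ of sides $\delta$ and $\delta/D$, let $\Sigma(y)$ be the common size, up to $S^{o(1)}$, of the nonempty intersections of $X_{\tau'}$ with $(\tau,\tau',S^{y-t})$-slabs. There are $D^{n-1}$ caps $\tau'$ in $\tau$, and each divides a cell into $\lessapprox D$ slabs. Thus $\zeta(y)=\Sigma(y)S^{-h(t,y)}$ satisfies $D^{-n}\lessapprox\zeta(y)\lessapprox1$. We claim that
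\begin{equation}\label{eq:telescope}
 S^{h(t+e,y)-h(t,y)}\lessapprox\zeta(y)/\zeta(y+e),\qquad t+e\le y\le1-e.
\end{equation}

Put $w=S^{y-t}$ and $N=S^{h(t,y+e)}$. Fix $0<\eps<e$ and a $(\tau,Dw)$-cell $U$ meeting $X_\tau$. We count the triples $(z,\tau_1,\tau_2)$ such that $\tau_1,\tau_2\subset\tau$ have side $\delta/D$, the point $z$ lies in $U\cap X_{\tau_1}\cap X_{\tau_2}$, and the centers satisfy $|\omega_1-\omega_2|\ge S^{-\eps}\delta$. Since $\psi(t+\eps)>\psi(t)$, the last condition excludes only a negligible proportion of the pairs of caps at each $z$. So there are $\approx N\mu^2$ triples.

To a triple we assign two labels: $\tau_1$ with the $(\tau_1,w/D)$-cell of $z$, and $\tau_2$ with the $(\tau,\tau_2,Dw)$-slab of $z$. By \eqref{eq:compare}, these sets lie within $\tau$-distance $\lessapprox Dw$ of $U$. That region contains $\lessapprox N\mu$ pairs $(z',\tau')$ with $z'\in X_{\tau'}$ and $\tau'\subset\tau$. The numbers of first and second labels are therefore
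\[
 \lessapprox N\mu S^{-h(t+e,y)}\qquad\text{and}\qquad\lessapprox N\mu/\Sigma(y+e).
\]
If two triples have the same labels, the difference $u$ of their points satisfies
\[
 |u(\omega_1)|\lessapprox w/D,\qquad\delta|\nabla u(\omega_1)|\lessapprox w,\qquad|u(\omega_2)|\le w.
\]
The identity
\[
 u(\omega_2)=u(\omega_1)+\nabla u(\omega_1)\cdot(\omega_2-\omega_1)+\tfrac12u_2|\omega_2-\omega_1|^2
\]
then gives $\delta^2|u_2|\lessapprox S^{2\eps}w$, and so $\|u\|_\tau\lessapprox S^{2\eps}w$. Hence the points with given labels lie in $S^{O(\eps)}$ of the $(\tau,\tau_1,w)$-slabs. It follows that
\[
 N\mu^2\lessapprox\frac{N\mu}{S^{h(t+e,y)}}\cdot\frac{N\mu}{\Sigma(y+e)}\cdot S^{O(\eps)}\Sigma(y).
\]
Letting $\eps\to0$ proves \eqref{eq:telescope}.

Multiply \eqref{eq:telescope} along a progression $y,y+e,y+2e,\dots$. The right-hand sides telescope to $\lessapprox D^n$, so the sum of $h(t+e,\cdot)-h(t,\cdot)$ over the progression is at most $ne$. For $t<y_1<y_2<1$ and small $e$, integration over the starting point and the Lipschitz bound give
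\[
 \int_{y_1}^{y_2}\bigl(h(t+e,y)-h(t,y)\bigr)\,dy\le Ce^2.
\]
Divide by $e$ and let $e\to0$. For almost every $t$ under consideration, we obtain $\int_{y_1}^{y_2}\partial_th\,dy\le0$ for all $y_1,y_2$, which proves the lemma.
\end{proof}

Integrating in $t$ for almost every $y$, and using continuity for the remaining $y$, we conclude that
\begin{equation}\label{eq:narrow}
 0\le\eta(t_1)-\eta(t_0)\le\bigl|\{t\in[t_0,t_1]:\psi'(t)=0\}\bigr|.
\end{equation}

\subsection{Pruning and the high--low argument}
Scales without branching are also harmless if enough branching precedes them.

\begin{lemma}\label{lem:highlow}
If $\psi(t)-\psi(t_0)\ge\alpha(t-t_0)$ for all $t\in[t_0,t_1]$, then $\eta(t_1)=\eta(t_0)$.
\end{lemma}
\begin{proof}
The hypothesis persists when $t_1$ decreases. It therefore suffices to show that $h(t_1,y)\le\eta(t_0)+my+\eps$ for $t_1\le y\le1$ and $\eps>0$. Fix a cap $\tau_0$ of side $\delta_0=S^{-t_0}$ with $Y=X_{\tau_0}$ nonempty. Put $\Delta=S^y$, $D=K^{\lceil\sqrt J\rceil}$, and
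\[
 \delta_l=\delta_0D^{-l},\qquad w_l=\Delta\delta_l,\qquad\Lambda_l=K^{4l}S^{\eta(t_0)+my+\eps},\qquad0\le l\le l_1,
\]
where $l_1\le\sqrt J$ is the last index with $\delta_l\ge S^{-t_1}$. Then $D\approx1$, $w_l\ge1$, and $\Lambda_l\approx\Lambda_0$.

\emph{Pruning.} Start with $Y_{\tau_0}=Y$. Suppose that $Y_\tau$ is defined for a cap of side $\delta_l$, and let $\tau'\subset\tau$ have side $\delta_{l+1}$. Call a $(\tau',w_{l+1})$-cell \emph{heavy} if it contains more than $\Lambda_{l+1}$ points of $Y_\tau$. Remove these cells from $Y_\tau$ to obtain $Y_{\tau'}$. Thus every $(\tau,w_l)$-cell contains at most $\Lambda_l$ points of $Y_\tau$; for $l=0$ this follows from the definition of $\eta$. Fix $l<l_1$, and let $M$ be the number of heavy cells at this step, summed over all $\tau'$. We claim that
\begin{equation}\label{eq:heavy}
 M\Lambda_l\lessapprox S^{-\sigma\eps}(\delta_0/\delta_l)^\alpha\,\#Y.
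\end{equation}

\emph{Low frequencies.} Let $T$ be a heavy cell for $\tau'\subset\tau$, fix $z_T\in T$, and write $z'=z-z_T$. Use the coordinates
\[
 (u_0,u_1,u_2)=w_{l+1}^{-1}\bigl(z'(\omega_{\tau'}),\,\delta_{l+1}\nabla z'(\omega_{\tau'}),\,\delta_{l+1}^2z_2'\bigr).
\]
Put $\phi_T(z)=\phi(u)$. Here $\phi\ge0$ is a Schwartz function depending only on $J$, with Fourier support in the unit ball, chosen so that $\phi_T\ge1$ on $T$. Using smooth multipliers in $\xi_0$, split $\phi_T$ into a part $\phi_T^{\rm lo}$ with $|\xi_0|\lesssim K^3/w_l$ and $O(\log S)$ parts with
\[
 \pm\xi_0\sim1/w,\qquad w_{l+1}\lesssim w\le w_l/K^3.
\]
The low part is an average of $\phi$ in $u_0$ at scale $D/K^3$, so
\[
 |\phi_T^{\rm lo}|\lesssim_J\frac{K^3}D\Bigl(1+\frac{|u_0|}D+|u_1|+|u_2|\Bigr)^{-n-2}.
\]
By \eqref{eq:norm}, each translate of $\{|u_0|\le D,\ |u_1|,|u_2|\le1\}$ is covered by $O(D)$ $\tau$-balls of radius $w_l$. Hence
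\[
 \sum_{z\in Y_\tau}|\phi_T^{\rm lo}(z)|\le C_JK^3\Lambda_l\le\tfrac12\Lambda_{l+1},
 \qquad\text{whereas}\qquad\sum_{z\in Y_\tau}\phi_T(z)>\Lambda_{l+1}.
\]

\emph{High frequencies.} We can now choose one scale $w$ and one sign such that
\[
 M\Lambda_l\lessapprox\Bigl|\sum_{z\in Y}\sum_{\tau:\,z\in Y_\tau}G_\tau(z)\Bigr|,
\]
where $G_\tau$ is the sum of the corresponding parts of $\phi_T$ over the heavy cells of all $\tau'\subset\tau$. By conjugation, we may take the sign to be positive. On the Fourier support of $\phi_T$ we have $\xi\cdot z=\xi_0z(\omega_{\tau'})+O(\|z\|_\tau/w_l)$. Therefore $\supp\widehat{G_\tau}\subset w^{-1}\tau^\sharp$. The bounded overlap of the cells for each $\tau'$, together with $D\approx1$, gives $\sum_\tau\|G_\tau\|_2^2\lessapprox M\Delta^{n+1}$.

Let $w'\in[K^2w,K^3w]$ be a power of $K$. Since $w'\le w_l$, every cell removed at an earlier step is a union of cells of thickness $w'$ for the same cap. So the sets $Y_\tau$ have the form required in Lemma~\ref{lem:dec}. As $w\approx w_l$ and $S^{t_0}\le w_l/\delta_0\le S$, we have $d_{\tau,w}(Y_\tau)\lessapprox\Lambda_l\Delta^{-n-1}$ and
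\[
 d_{\tau_0,w}(Y)\lessapprox S^{\eta(t_0)}(w_l/\delta_0)^{-\gamma}
 \approx S^{-\eps}(\delta_0/\delta_l)^\gamma\Lambda_l\Delta^{-n-1}.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:dec} give
\[
 (M\Lambda_l)^2\lessapprox\#Y\cdot S^{-\sigma\eps}(\delta_0/\delta_l)^\alpha M\Lambda_l,
\]
which is \eqref{eq:heavy}.

\emph{Counting the survivors.} There are $\approx S^{\psi(t_1)-\psi(t_0)}\#Y$ pairs $(z,\tau^*)$ such that $\tau^*\subset\tau_0$ has side $\delta_{l_1}$ and $z\in X_{\tau^*}$. Write $\delta_l=S^{-t}$. By \eqref{eq:cover}, step $l$ removes $\lessapprox M\Lambda_l$ pairs $(z,\tau')$, and each of these eliminates $\lessapprox S^{\psi(t_1)-\psi(t)}$ pairs $(z,\tau^*)$. By \eqref{eq:heavy} and the hypothesis on $\psi$, the proportion of pairs with $z\notin Y_{\tau^*}$ is $\lessapprox S^{-\sigma\eps}$. Hence, in some $(\tau^*,w_{l_1})$-cell meeting $X_{\tau^*}$, at least half of the points of $X_{\tau^*}$ belong to $Y_{\tau^*}$. This gives $S^{h(t_1,y)}\lessapprox\Lambda_0$.
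\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incidence}]
Put $\Theta(t)=\alpha t-\psi(t)$ and $\Theta^*(t)=\max_{[0,t]}\Theta$. If $t_0$ is the left endpoint of a component of the open set $\{\Theta<\Theta^*\}$, then $\Theta\le\Theta(t_0)$ on that component. By Lemma~\ref{lem:highlow}, $\eta$ is constant there. Combining this with \eqref{eq:narrow}, we see that almost every $t$ with $\eta'(t)>0$ satisfies
\[
 \Theta(t)=\Theta^*(t),\qquad\psi'(t)=0,\qquad\eta'(t)\le1.
\]
At almost every such point, $(\Theta^*)'=\Theta'=\alpha\ge1$. Thus $\eta'\le(\Theta^*)'$ almost everywhere, and integration proves the proposition.
\end{proof}

\subsection{Dyadic selection and the proof of Proposition~\ref{prop:discrete}}
Lemma~\ref{lem:dec} does not apply to arbitrary subsets of $X\times\cC_J$, so the selection has to respect the cells. Call $\Omega$ \emph{cellular} if, for some choice of kept $(\tau,K^2)$-cells, it consists of the pairs $(z,\theta)\in X\times\cC_J$ such that $z$ lies in a kept cell for every $\tau\supset\theta$.

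For an element $(z,\theta)$ of a cellular set $\Omega$, let $a_j$ be the size of its class in partition (a), and let $b_j$ be the size of its class in partition (b) with $w=K^2$. Both numbers depend only on $\theta_j$ and the $(\theta_j,K^2)$-cell of $z$. For $a_j$, this holds because that cell determines the cells of $z$ for all caps inside $\theta_j$. Sorting by the dyadic values of all $a_j$ and $b_j$ therefore splits $\Omega$ into $(\log S)^{O(J)}$ cellular sets $\Omega'$. Call $\Omega'$ \emph{final} if $\#\Omega'\ge\#\Omega/K$, and otherwise split it again in the same way. Starting from $X\times\cC_J$, the process ends after $O(J)$ generations, with $S^{o(1)}$ final sets.

It suffices to estimate the sum over one final set $\Omega'$, with parent $\Omega$ and dyadic values $a_j,b_j$. Define $X_\tau$ using $\Omega'$. For $\tau\in\cC_j$, each point lies in $\lesssim a_0/a_j$ of the sets $X_\tau$, and each $(\tau,K^2)$-cell contains $\lesssim b_j/a_j$ points of $X_\tau$.

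Lemma~\ref{lem:uniform} gives a uniform set $\Omega''\subset\Omega'$ with $\#\Omega''\approx\#\Omega$. It meets $\lesssim\#\Omega/a_j$ classes of type (a), each of size $\lesssim a_j$, so its own classes have size $\approx a_j$. The same holds for $b_j$. Consequently, the functions $\psi$ and $h$ of $\Omega''$ satisfy
\[
 a_0/a_j\approx S^{\psi(t)},\qquad b_j/a_j\approx S^{h(t,t)},\qquad t=j/J.
\]

Choose $t$ at which $\alpha t-\psi(t)$ attains its maximum $\Theta^*$, and let $\tau$ run over the caps of side $S^{-t}$. Each point lies in $\lessapprox S^{\alpha t-\Theta^*}$ sets $X_\tau$. Proposition~\ref{prop:incidence} gives
\[
 d_{\tau,1}(X_\tau)\lessapprox S^{g+\Theta^*-\gamma t},\qquad
 d_{\theta,1}(X_\theta)\lessapprox S^{g+\Theta^*-\gamma}\quad(\theta\in\cC_J).
\]
Apply the Cauchy--Schwarz inequality in $\tau$, and then Lemma~\ref{lem:dec} inside each $\tau$ with $Y=X_\tau$ and $w=1$. We obtain
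\[
 \sum_{z\in X}\Bigl|\sum_{\theta:\,(z,\theta)\in\Omega'}F_\theta(z)\Bigr|^2
 \lessapprox S^{\alpha t-\Theta^*}S^{g+\Theta^*-\sigma\gamma t-(1-\sigma)\gamma}\sum_\theta\|F_\theta\|_2^2.
\]
Since $\alpha=\sigma\gamma$, the coefficient is $\approx\Gamma S^{-(1-\sigma)\gamma}$. \qed

\section{Small weight dimensions}\label{sec:small}
We return to the coordinates $z=(x,t)$ and put $Q=S^{\gamma/(n+1)}$. Every $\nu\in\cW_m(S)$ satisfies
\begin{equation}\label{eq:density}
 \nu(B(z,r))\lesssim(r/Q)^{n+1},\qquad r\ge S.
\end{equation}
Let $A(S,r)$ be the best constant in $\int_{B_r}|Ef|^2d\nu\le A\|f\|_2^2$ over $\nu\in\cW_m(S)$. We use the standard localization inequality
\begin{equation}\label{eq:local}
 A(S,r)\lesssim(1+r/r')A(S,r'),\qquad r,r'\ge1.
\end{equation}
For $r'\le r$, multiply $Ef$ by a band-limited cutoff $\chi_B$ adapted to an $r'$-ball $B$, and foliate the Fourier support by translates of the cone. This gives $\int_B|Ef|^2d\nu\lesssim A(S,r')\|\chi_BEf\|_2^2/r'$, and summation over $B$ gives \eqref{eq:local}.

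\subsection{Thickening the cone}
Let $I(\nu,r)$ be the norm on $L^2(\nu)$ of the operator with kernel $k_r(z-z')$, where
\[
 k_r(z)=r^{-(n-1)/2}\bigl(1+\bigl||x|-|t|\bigr|\bigr)^{-2}\mathbf1_{\{|z|\sim r\}}.
\]
Because $k_r$ is nonnegative, we may enlarge it before taking Fourier transforms. The next lemma corresponds to the Poisson summation step in \cite{Huang}. It holds for all $n\ge2$ and $0\le m\le n$.

\begin{lemma}\label{lem:thicken}
Let $\nu\in\cW_m(S)$, $r\ge S$, and $1\le w\le r$. If every $r$-ball has mass at most $N$, then
\[
 I(\nu,r)\lesssim\sum_{w\le v\le S}wv^{m-\frac{n+1}2}A(S/v,r/v)
 +\frac{wr}{Q^2}\bigl(Nr^{-\frac{n+1}2}\bigr)^\sigma,
\]
where $v$ runs over $w,2w,4w,\dots$.
\end{lemma}
\begin{proof}
Choose $\varphi(s)\ge(1+|s|)^{-2}$ with $\widehat\varphi$ bounded and supported in $[-1,1]$. For suitable nonnegative smooth cutoffs, with $\chi_1$ supported in an annulus,
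\[
 k_r\lesssim r^{-\frac{n-1}2}\chi_1(x/r)\chi_2(t/r)\sum_\pm\varphi\Bigl(\frac{t\pm|x|}w\Bigr)
 +r^{-\frac{n+3}2}\mathbf1_{\{|z|\lesssim r\}}.
\]
Write $\varphi(s/w)=\frac w{2\pi}\int e^{i\lambda s}\widehat\varphi(w\lambda)\,d\lambda$. Let $k^v$ be the contribution of $|\lambda|\sim1/v$, for $w\le v\le r$. In the last piece we include all $|\lambda|\lesssim1/r$ and the remainder term. The pointwise bound for $k^v$ shows that its operator norm is
\begin{equation}\label{eq:first}
 \lesssim(w/v)Nr^{-(n-1)/2}.
\end{equation}

For every piece but the last, apply \eqref{eq:kernel} to the integral in $x/r$. With $\Gamma_v=\{(\xi,\pm|\xi|):|\xi|\sim1/v\}$, this gives
\[
 |\widehat{k^v}|\lesssim wrv^{(n-1)/2}W_v,\qquad W_v=(1+r\dist(\cdot,\Gamma_v))^{-10n}.
\]
It suffices to test the operator on functions $u$ supported in a ball of radius $O(r)$. If $v\le S$, the measure $v^{-m}\nu(v\,\cdot)$ belongs to $\cW_m(S/v)$. Duality and averaging over translates of $\Gamma_v$ then give
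\[
 \int|\widehat{u\nu}|^2W_v\lesssim r^{-1}v^{m-n}A(S/v,r/v)\|u\|_{L^2(\nu)}^2.
\]
This produces the sum in the statement.

If $v>S$, then $W_v\lesssim(1+v|\cdot|)^{-10n}$. Plancherel's theorem and \eqref{eq:density} bound the same integral by $Q^{-n-1}\|u\|_{L^2(\nu)}^2$. The operator norm is therefore
\begin{equation}\label{eq:second}
 \lesssim wrv^{(n-1)/2}Q^{-n-1}.
\end{equation}
For the last piece, \eqref{eq:second} follows from the pointwise bound and \eqref{eq:density}. The bound \eqref{eq:first} decreases geometrically in $v$, and \eqref{eq:second} increases geometrically. The sum of their minima is thus controlled by their geometric mean with weights $\sigma$ and $1-\sigma$, which is the last term in the statement.
\end{proof}

\subsection{The bootstrap}
For the rest of this section, let $0<m<(n-3)/2$ and $c=(n-3)/2-m$. Then $Q^2/S$ is a positive power of $S$, and the number $b$ in \eqref{eq:Cstar} equals $(1+1/c)/\sigma$.

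\begin{lemma}\label{lem:bootstrap}
We have $A(S,r)\lessapprox1+r/Q^2$. Moreover, let $\nu\in\cW_m(S)$ and $r=\varrho Q^2$ with $\varrho\ge1$. If every $r$-ball has mass at most $\lambda Q^{n+1}\varrho^{(n+1)/2-b}$, where $\lambda\ge1$, then $I(\nu,r)\lessapprox\lambda$.
\end{lemma}
\begin{proof}
Put $a(S)=A(S,Q^2)$. By \eqref{eq:local} and $\gamma\le n+1$,
\[
 A(S/v,r/v)\lesssim v(1+r/Q^2)a(S/v).
\]
For $r\ge S$, Lemma~\ref{lem:thicken} therefore gives
\begin{equation}\label{eq:recursion}
 I(\nu,r)\lesssim w^{-c}\Bigl(1+\frac r{Q^2}\Bigr)\max_{w\le v\le S}a(S/v)
 +\frac{wr}{Q^2}\bigl(Nr^{-\frac{n+1}2}\bigr)^\sigma,
\end{equation}
where the first term is absent if $w>S$.

By \eqref{eq:kernel} and duality, $a(S)\lesssim1+\sup_\nu\sum_rI(\nu,r)$, with $r\lesssim Q^2$ dyadic. For $r\le S$, Schur's test gives $I(\nu,r)\lesssim r^{m-(n-1)/2}\le1$. For $S\le r\lesssim Q^2$, \eqref{eq:density} allows $N\lesssim r^{(n+1)/2}$. Taking $w=S^{\eps/2}$, we obtain for large $S$
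\[
 a(S)\lesssim(\log S)\Bigl(S^{\eps/2}+\sup_{1\le S'\le S^{1-\eps/2}}a(S')\Bigr).
\]
Induction on $S$ gives $a(S)\lesssim_\eps S^\eps$, and \eqref{eq:local} gives the first assertion. For the second, take $w=\min\{\varrho^{1/c},2S\}$ in \eqref{eq:recursion}.
\end{proof}

Let $G(\xi)=2^{-1/2}(-\xi/|\xi|,1)$ be the direction of propagation at frequency $\xi$.

\begin{lemma}\label{lem:convex}
Let $1\le\Delta\le R/Q^2$, and let $\cV$ be a symmetric convex body containing $B(0,S/Q^2)$. Suppose that $G(\supp f)\subset\cV$ and that $\nu\in\cW_m(S)$ satisfies
\[
 \nu(z+\varrho Q^2\cV)\lesssim Q^{n+1}\varrho^{(n+1)/2-b},\qquad z\in\R^{n+1},\quad1\le\varrho\le\Delta.
\]
Then $\int_B|Ef|^2d\nu\lessapprox\|f\|_2^2$ for every cube $B$ of side $\Delta Q^2$.
\end{lemma}
\begin{proof}
Argue as in Section~\ref{sec:ST}, with a symbol $0\le a\le1$ that equals one on $\supp f$, is supported where $G\in2\cV$, and is smooth at angular scale $1/Q\le S/Q^2$. The smooth truncation of $\cK$ to $|z|\lesssim Q^2$ has operator norm $\lesssim A(S,Q^2)\lessapprox1$.

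On $|z|\sim r=\varrho Q^2$, split $a$ into sectors of width $r^{-1/2}$. By integration by parts, the sector with unit direction $\omega$ contributes
\[
 O_N\Bigl(r^{-(n-1)/2}\bigl(1+|x\cdot\omega+t|+r^{-1/2}|x+t\omega|\bigr)^{-N}\Bigr).
\]
The sum is $O(k_r)$, and it is negligible outside $R^\eps r\cV$. Up to a negligible error, the norm of this piece is therefore $\lesssim\sup_UI(\nu|_U,r)$, where $U$ runs over the translates of $CR^\eps r\cV$. Lemma~\ref{lem:bootstrap} bounds this by $R^{O(\eps)}$.
\end{proof}

\subsection{A gain for measures of small mass}
Put $N_0=(R/Q)^{n+1}=R^{(n+1+m)/2}$. By \eqref{eq:density}, the mass of $B_R$ is $O(N_0)$.

\begin{proposition}\label{prop:mass}
If $\nu\in\cW_m(S)$ is supported in $B_R$ and has mass $N$, then
\[
 \int|Ef|^2d\nu\lessapprox\Bigl(1+\frac R{Q^2}\Bigl(\frac N{N_0}\Bigr)^{1/C_*}\Bigr)\|f\|_2^2.
\]
\end{proposition}
\begin{proof}
Let $\Delta$ be the point of $[1,R/Q^2]$ nearest to $(N_0/N)^{1/C_*}$, so that $N\lesssim N_0\Delta^{-C_*}$. Put $r=\Delta Q^2$. It suffices to prove the estimate with the coefficient $R/r$.

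Take the usual wave packet decomposition $f=\sum f_T$ with frequency cubes of side $R^{-1/2}$ and tubes of radius $R^{1/2+\eps}\le r$; see \cite[Section 2.8]{W}. Let $e_T$ be the direction of $T$. There are numbers $c_T\ge0$ with $\sum c_T\lesssim\|f\|_2^2$ such that $\|\sum f_T\|_2^2\lesssim\sum c_T$ for every subfamily. On a lattice $r$-cube $B$, only the tubes meeting $B$ matter. Each tube meets $O(R/r)$ cubes.

Call $B$ \emph{light} if $\nu(B)\le Q^{n+1}\Delta^{-b}$. On such a cube, Lemma~\ref{lem:convex} applies to $\nu|_B$ with $\cV$ the closed unit ball. The light cubes therefore contribute $\lessapprox(R/r)\|f\|_2^2$.

The number of remaining cubes is $\lesssim(R/Q^2)^{n+1}\Delta^{b-C_*}$. Apply Theorem~\ref{thm:vis} to them with $V=\Delta^{-((n+1)/2+b)/\vartheta}$. By \eqref{eq:Cstar}, every line $\ell$ with direction $e$ satisfies
\begin{equation}\label{eq:line}
 \sum_{\dist(B,\ell)\le r}\|e\|_B\lesssim\frac R{Q^2\Delta^2}=\frac R{r\Delta}.
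\end{equation}
On each of these cubes, we split the packets into two families.

For the packets with $\|e_T\|_B>1$, use $A(S,r)\lessapprox\Delta$. By \eqref{eq:line}, each tube belongs to this family for $O(R/(r\Delta))$ cubes. The total contribution is $\lessapprox(R/r)\|f\|_2^2$.

The packets with $\|e_T\|_B\le1$ have all their directions in
\[
 \cV=\{u:\|u\|_B\le1,\ |u|\le1\}+B(0,CS/Q^2).
\]
Let $\ell_i\le1$ be the semiaxes of the John ellipsoid of the first summand. Then $\prod\ell_i\lesssim V$, and \eqref{eq:line} gives $\ell_i\gtrsim Q^2/R$. The definition of $\vartheta$ ensures that $S/Q^2\le(Q^2/R)^\vartheta$. Hence $\ell_i+S/Q^2\lesssim\ell_i^\vartheta$, and $|\cV|\lesssim V^\vartheta$. For $1\le\varrho\le\Delta$, the body $\varrho Q^2\cV$ contains an $S$-ball, so \eqref{eq:density} yields
\[
 \nu(z+\varrho Q^2\cV)\lesssim(\varrho Q)^{n+1}V^\vartheta\le Q^{n+1}\varrho^{(n+1)/2-b}.
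\]
By Lemma~\ref{lem:convex}, these packets also contribute $\lessapprox(R/r)\|f\|_2^2$.
\end{proof}

\subsection{The upper bounds in (iii) and (iv)}
Let $\|f\|_2=1$ and $1-2/p\le1/C_*$. Apply Proposition~\ref{prop:mass} to the restriction of $\nu$ to $B_R\cap\{|Ef|\sim\lambda\}$, and let $N$ be its mass. Since $R/Q^2=R^{m/(n+1)}$, we obtain
\[
 \lambda^2N\lessapprox1+R^{2L(p)}N^{1-2/p}.
\]
If $N\ge1$, this gives $\lambda N^{1/p}\lessapprox1+R^{L(p)}$. If $N<1$, the same bound follows from $\lambda\lesssim1$. The values $\lambda\le R^{-n-1}$ are negligible, and summation over the other dyadic values gives the upper bound in (iv).

If $m\le(n-3)/4$, then $\vartheta=1$ and $b\le2(n+1)/(n-3)$. Thus
\[
 C_*=\tfrac52(n+1)+2b\le\frac{n+1}2+\frac{2(n+1)^2}{n-3}\le\frac{(n+1)(n+1+m)}{2m}.
\]
So the range in (iv) contains the zero of $L$, which is given by
\begin{equation}\label{eq:threshold}
 \frac1{p_0}=\frac12-\frac m{(n+1)(n+1+m)}.
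\end{equation}
The bound $\|Ef\|_\infty\lesssim\|f\|_2$ extends the exponent zero to all $p\ge p_0$. This gives the upper bound in (iii).

\section{Necessary conditions}\label{sec:examples}
The examples are those of \cite[Section 7]{W}. We recall them because we need slightly larger ranges of $n$ and $m$. A fixed function and a fixed small ball show that $\beta\ge0$.

\subsection{The lightplank}
In null coordinates, let $f$ be the indicator of $\theta\times[1,2]$, where $\theta$ is a cap of side $1/S$. Then $|Ef|\gtrsim S^{-(n-1)/2}\|f\|_2$ on a $\theta$-ball $T$ of small fixed radius centered at the origin. The weight $H=S^{m-n}\mathbf1_T$ has mass $\sim S^{m+1}$, and it satisfies \eqref{eq:weight} because $|T\cap B(z,r)|\lesssim r^n$. Hence $\beta\ge P(p)$.

\subsection{The lattice}
Since
\[
 P(p)-L(p)=\frac{(n-1)(m-m_*)}{4(n+1)}+\frac n2\Bigl(\frac12-\frac1p\Bigr),
\]
we may assume that $m<m_*$, and so $n\ge3$. There are $\gtrsim Q^{n-1}$ vectors $k\in\Z^n$ for which $|k|$ is an integer in $[5Q/4,3Q/2]$. For $n\ge4$ this is \cite[Lemma 7.2]{W}. For $n=3$ it follows, as in \cite{DHL}, from the classical Stieltjes--Hurwitz formula, which shows that an odd square $l^2$ has at least $6l$ representations as a sum of three squares.

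For a small constant $c_0$, let $f$ be the indicator of the union of the balls $B(k/Q,c_0/R)$. Let $H$ be the indicator of $(2\pi Q\Z^{n+1}+B(0,c_0))\cap B(0,R)$. It satisfies \eqref{eq:weight}, because $1+(r/Q)^{n+1}\lesssim r^m$ for $1\le r\le S$. On these supports the phase is within $O(c_0)$ of $2\pi\Z$. Hence
\[
 \frac{\|Ef\|_{L^p(B_R,H)}}{\|f\|_2}\gtrsim(Q^{n-1}R^{-n})^{1/2}(R/Q)^{(n+1)/p}=R^{L(p)}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of the corollaries}
For Corollary~\ref{cor:large}, apply the case $m=0$, $p=2$ to a sum of unit masses, one in each cube. If $f$ is the indicator of a ball of radius $c_0/R$, then $|Ef|\sim R^{-n/2}\|f\|_2$ on $B(0,R)$. To see the failure for $p<2$ when $n\ge3$, use the lattice example with $m=0$, for which $L(p)>0$. The same example works for $n=2$, since there are $\gtrsim Q$ Pythagorean triples with hypotenuse in $[5Q/4,3Q/2]$.

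For Corollary~\ref{cor:decay}, rescaling and duality give $\mathfrak d_n(m)\ge m-2\beta_2$. By \cite[Proposition 2.1]{DHL}, $\mathcal D_n(s)\le m$ whenever $s>\beta_2+(n-m)/2$. For $m\ge m_*$, this threshold is $(n+2-m)/4$. The reverse inequalities are supplied by the examples in \cite{CHL,HKL}.

For Corollary~\ref{cor:circles}, dilate by $R=1/\delta$, and let $\nu$ be counting measure on the resulting $S$-separated set. Here $n=2$, $m=0$, and $Q=S$. For $S\le r\lesssim R$, the $L^2$ bound and \eqref{eq:local} give $A(S/v,r/v)\lessapprox v$. Lemma~\ref{lem:thicken} with $w=1$, together with \eqref{eq:density}, then gives $I(\nu,r)\lessapprox1$. Testing on the constant function shows that $\lessapprox r^{1/2}N$ of the pairs in question are at distance $\sim r$. Summation over dyadic $r$ finishes the proof.

\subsection{Sharp ranges and the remaining gaps}\label{sec:gaps}
The table compares the exponents in several cases. The value $1/12$ comes from interpolating (i) with the zero exponent at $p=18/7$ in \cite[Corollary 1.5]{W}.
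\begin{center}
\begin{tabular}{cccccc}
\toprule
Ambient space&$m$&$p$&Upper bound in \cite{W}&New upper bound&Lower bound\\
\midrule
$\R^3$&$0$&$2$&$1/6$&$0$&$0$\\
$\R^3$&$1$&$2$&$1/3$&$1/4$&$1/4$\\
$\R^4$&$2$&$2$&$3/8$&$1/4$&$1/4$\\
$\R^4$&$2$&$12/5$&$29/184$&$1/8$&$1/8$\\
$\R^6$&$4$&$2$&$5/12$&$1/3$&$1/3$\\
$\R^6$&$4$&$12/5$&$1/10$&$1/12$&$1/24$\\
$\R^6$&$3$&$7/3$&$3/35$&$1/14$&$0$\\
\bottomrule
\end{tabular}
\end{center}
For $0<m\le(n-3)/4$, the exponent vanishes exactly when $p\ge p_0$, with $p_0$ as in \eqref{eq:threshold}. In $\R^9$ with $m=1$, this lowers the threshold $34/15$ of \cite{W} to the optimal value $45/22$.

Formula \eqref{eq:sharp} cannot hold for all parameters. The hybrid examples of \cite{W} give the lower bounds
\[
 \frac{m-j}{2(n+1-j)}-\frac{n+1+m-j}2\Bigl(\frac12-\frac1p\Bigr),
 \qquad j\in\Z,\quad1\le j\le\min\{m,n-4\},
\]
and one of these exceeds $\max\{0,P,L\}$ at $(n,m,p)=(8,7,144/67)$. It is natural to conjecture that $\beta(n,m,p)$ is always the maximum of $0$, $P$, $L$, and the hybrid exponents. We have neither proved nor disproved this. The cases left open all have $n\ge3$, $(n-3)/4<m<m_*$, and $p>2$.

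\begin{thebibliography}{99}
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.
\bibitem{CIW} A. Carbery, M. Iliopoulou, and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024).
\bibitem{CV} A. Carbery and S. I. Valdimarsson, \emph{The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem}, J. Funct. Anal. \textbf{264} (2013). Numbering as in arXiv:1205.6371.
\bibitem{CHL} C.-H. Cho, S. Ham, and S. Lee, \emph{Fractal Strichartz estimate for the wave equation}, Nonlinear Anal. \textbf{150} (2017), 61--75.
\bibitem{DHL} X. Du, T. L. J. Harris, and J. Li, \emph{The divergence set for the wave equation in higher dimensions}, arXiv:2609.19691.
\bibitem{DLWZ} X. Du, J. Li, H. Wang, and R. Zhang, \emph{$L^p$ weighted Fourier restriction estimates}, arXiv:2404.10951.
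\bibitem{Guth} L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. \textbf{205} (2010), 263--286.
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.
\bibitem{GMW} L. Guth, D. Maldague, and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024).
\bibitem{GSW} L. Guth, N. Solomon, and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019).
\bibitem{HKL} S. Ham, H. Ko, and S. Lee, \emph{Dimension of divergence set of the wave equation}, Nonlinear Anal. \textbf{215} (2022).
\bibitem{Huang} J.-J. Huang, \emph{The density of rational points near hypersurfaces}, Duke Math. J. \textbf{169} (2020).
\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019).
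\bibitem{MO} D. Maldague and A. Ortiz, \emph{Tangency counting for well-spaced circles}, arXiv:2504.14118.
\bibitem{Schlag} W. Schlag, \emph{On continuum incidence problems related to harmonic analysis}, arXiv:math/0203291.
\bibitem{W} X. Wang, \emph{Cone restriction estimates under half-scale dimensional conditions}, arXiv:2610.16294.
\bibitem{ZZ} Y. Zhao and Y. Zhao, \emph{Sharp Fourier decay of fractal measures on the paraboloid in $\R^3$}, arXiv:2612.20943.
\end{thebibliography}
\end{document}
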